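\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{thmD}{Theorem D}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\X}{\mathcal X}
\newcommand{\ZZ}{\mathcal Z}
\newcommand{\ep}{\varepsilon}
\newcommand{\bh}{\mathbf h}
\newcommand{\bk}{\mathbf k}
\newcommand{\by}{\mathbf y}
\newcommand{\bb}{\mathbf b}
\newcommand{\bP}{\mathbf P}

\begin{document}

\title[Polynomial averages on short orbit segments]{Pointwise convergence of polynomial multiple ergodic averages on short orbit segments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $p_1,\dots,p_d$ be any integer polynomials of degree at most two, and let $\theta>2/3$. We prove that in every measure preserving system, for all bounded $f_1,\dots,f_d$, the averages
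\[
\frac1{NM}\sum_{n=1}^N\sum_{m=1}^M f_1(T^{m+p_1(n)}x)\cdots f_d(T^{m+p_d(n)}x)
\]
converge almost everywhere as $N\to\infty$ with $M\ge \exp((\log N)^\theta)$. The choice $M=N$ settles a case of the Furstenberg--Bergelson--Leibman conjecture with arbitrarily many quadratic iterates and no independence assumption.

More precisely, for almost every $x$ the one-parameter averages in $n$ are close to their norm limit at all but $o(M)$ of the points $Tx,\dots,T^Mx$. For polynomials of degree at most $D$, where $D\ge2$, the same holds when $M\ge N^{D-2}\exp((\log N)^\theta)$. The proof bounds the exceptional set at each scale by the density of sets without arithmetic progressions.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Main results}

A \emph{system} $(X,\X,\mu,T)$ is a Lebesgue probability space together with an invertible measure preserving map. Given $p_1,\dots,p_d\in\Z[n]$ and $f_1,\dots,f_d\in L^\infty(\mu)$, put
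\begin{equation}\label{eq:A}
A_N(x)=\frac1N\sum_{n=1}^N f_1(T^{p_1(n)}x)\cdots f_d(T^{p_d(n)}x).
\end{equation}
Host and Kra \cite{HK2} and Leibman \cite{L2} proved that $A_N$ converges in $L^2(\mu)$. We denote the limit by $A$. It is conjectured that $A_N\to A$ almost everywhere. We prove that this is true after an average over a short segment of the orbit. For $D\ge2$ and $\theta>2/3$ let
\begin{equation}\label{eq:M}
M_N=\big\lceil N^{D-2}\exp((\log N)^\theta)\big\rceil .
\end{equation}

\begin{thmA}
Let $(X,\X,\mu,T)$ be a system, $D\ge 2$ and $\theta>2/3$. For all $p_1,\dots,p_d\in\Z[n]$ of degree at most $D$ and all $f_1,\dots,f_d\in L^\infty(\mu)$,
\[
\lim_{N\to\infty}\ \sup_{M\ge M_N}\ \frac1M\sum_{m=1}^M\big|A_N(T^mx)-A(T^mx)\big|=0
\qquad\text{for $\mu$-a.e. }x .
\]
\end{thmA}

For quadratic polynomials $M_N=N^{o(1)}$, although the points read by $A_N$ are spread over a stretch of the orbit of length about $N^2$. In particular the following holds.

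\begin{thmB}
Let $(X,\X,\mu,T)$ be a system and let $p_1,\dots,p_d\in\Z[n]$ have degree at most two. For all $f_1,\dots,f_d\in L^\infty(\mu)$ the averages
\begin{equation}\label{eq:square}
\frac1{N^2}\sum_{n,m=1}^N f_1(T^{m+p_1(n)}x)\cdots f_d(T^{m+p_d(n)}x)
\end{equation}
converge $\mu$-a.e. If the system is ergodic, the limit is the constant $\int A\,d\mu$.
\end{thmB}

For $p_i(n)=(i-1)n$ this is Theorem B of Huang, Shao and Ye \cite{HSY}. Here the polynomials may satisfy any algebraic relations. Two examples are the families $n,2n,\dots,kn,n^2$ and $(n+1)^2,\dots,(n+k)^2$. The second describes the local statistics of an orbit sampled along the squares, and it leads to the next result.

\begin{thmC}
Let $(X,\X,\mu,T)$ be weakly mixing, let $f\in L^\infty(\mu)$ have mean zero, and let $p\in\Z[n]$ have degree two. Let $Y$ be a subshift of zero topological entropy over a finite subset of $\C$. Define $M_N$ by \eqref{eq:M} with $D=2$. Then for $\mu$-a.e.\ $x$,
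\[
\lim_{N\to\infty}\frac1{M_N}\sum_{m=1}^{M_N}\ \sup_{y\in Y}\Big|\frac1N\sum_{n=1}^N y_n\,f(T^{m+p(n)}x)\Big|=0 .
\]
\end{thmC}

These theorems come from an estimate at a single scale. Let $r_k(B)$ be the largest size of a subset of $\{1,\dots,B\}$ with no nontrivial $k$-term arithmetic progression. Let $\ZZ_s$ be the Host--Kra factor of order $s$.

\begin{thmD}
For $d\ge1$ and $D\ge2$ there is an integer $s$ with the following property. Let $(X,\X,\mu,T)$ be ergodic, $2/3<\theta<1$ and $0<\ep<1/8$. Let $p_1,\dots,p_d\in\Z[n]$ be distinct and nonzero, of degree at most $D$, with $p_i(0)=0$. Suppose that $f_1:X\to[-1,1]$ satisfies $\E(f_1\mid\ZZ_s)=0$.

Then there are an integer $k\ge3$ and measurable sets $X_N$ such that:
\begin{enumerate}
\item almost every $x$ lies in $X_N$ for all large $N$;
\item for all large $N$, and all measurable $f_2,\dots,f_d:X\to[-1,1]$,
\[
\mu\Big\{x\in X_N:\ \frac1{M_N}\sum_{m=1}^{M_N}|A_N(T^mx)|\ge 8\ep\Big\}\le\frac4\ep\cdot\frac{r_k(B_N)}{B_N},
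\]
where $B_N=\lfloor\exp((\log N)^{(3\theta-2)/2})\rfloor$.
\end{enumerate}
\end{thmD}

The hypothesis on $f_1$ is qualitative, and the bound in (2) is quantitative. The lack of a rate in the ergodic theorem is confined to the sets $X_N$.

We do not prove the conjecture for \eqref{eq:A} itself, which is the case $M=1$. The method has an obstruction there. On $\Z/q\Z$ with $q$ odd, choose $f_1$ to be a random sign function and define $f_2$ by $f_2(2n)=f_1(n)$. Both functions are very uniform when $q$ is large. Yet the average along $n,2n$ equals $1$ at the point $0$ for every $N$, so the exceptional set does not shrink as $N$ grows.

\subsection{Backgrounds}

\subsubsection{Ergodic averages}

Polynomial multiple averages were studied by Bergelson \cite{Be} for weakly mixing systems. They underlie the polynomial Szemer\'edi theorem of Bergelson and Leibman \cite{BL96}. Their norm convergence is known for one transformation \cite{HK1,HK2,L2}, and for nilpotent groups by Walsh \cite{W}. The Furstenberg--Bergelson--Leibman conjecture asks for almost everywhere convergence, for polynomials in one or several variables; see \cite{BL02} and the survey \cite{Mi}.

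Bourgain proved almost everywhere convergence of \eqref{eq:A} for one polynomial \cite{B89} and for two linear polynomials \cite{B90}. Krause, Mirek and Tao \cite{KMT} treated the pair $n,p(n)$ with $\deg p\ge2$. Kosz, Mirek, Peluse, Wan and Wright \cite{KMPWW} treated all families with distinct degrees. For linear families of any length, convergence holds in distal systems by Huang, Shao and Ye \cite{HSY}; see \cite{DS} for commuting transformations. OpenAI \cite{O1} recently proved it in mixing systems, and for three distinct positive slopes in all systems.

None of these results covers several nonlinear polynomials of the same degree. The family $(n+1)^2,\dots,(n+k)^2$ is of special interest because it determines the Furstenberg systems of the sequences $f(T^{n^2}x)$; see Frantzikinakis \cite{Fr} and Huang, Shao and Ye \cite{HSY2}.

The closest earlier results concern averages with a second parameter. Huang, Shao and Ye \cite{HSY} obtained the linear case of Theorem B from a strictly ergodic model for a $\Z^2$-action on a subset of $X^d$. That approach uses the linearity of the iterates. Chu and Frantzikinakis \cite{CF} proved almost everywhere convergence of the averages of $\prod_i f_i(T_i^{m+p_i(n)}x)$ over $m\le M$, $n\le N$ when $N\to\infty$ and $M/N^D\to\infty$. They allow non-commuting transformations. For one transformation, Theorem A lowers the length of the segment from $N^D$ to $N^{D-2+o(1)}$.

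\subsubsection{Sets without progressions}

To apply the Borel--Cantelli lemma to Theorem D, we need $r_k(B_N)/B_N$ to be summable along geometric sequences of $N$. The bound of Leng, Sah and Sawhney \cite{LSS} is not enough for this. We use the quasipolynomial bound in the preprint of OpenAI \cite{O2}, which also proves Erd\H os's conjecture on sets with divergent reciprocal sum. It enters only in Section \ref{sec:final}, and Theorem D does not depend on it.

\subsection{Main ideas of the proofs}

Let $E$ be the exceptional set in Theorem D. The usual way to estimate a polynomial average is Bergelson's PET induction, which compares the times $n$ and $n+h$. Such a comparison moves the base point by about $hN^{D-1}$. If the orbit segment is much longer than $N^{D-1}$, bounded shifts $h$ stay inside it and the argument works locally. For our segments they leave it. They may then leave the sparse set $E$, and the Cauchy--Schwarz inequality loses a power of $\mu(E)$.

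We choose the shifts so that this does not happen. The substitution $n\mapsto n+qt$, with $t$ bounded and $q$ small, moves points by bounded multiples of $qn^{D-1}$, up to errors much smaller than $M_N$. If $\mu(E)$ exceeds the bound in Theorem D, the orbits meet $E$ in many long progressions with difference $qn^{D-1}$. Along such a progression we apply the box norm estimate of Kravitz, Kuca and Leng \cite{KKL}, with no loss depending on $\mu(E)$.

The triples $(x,n,q)$ selected in this way are rare, so two things could go wrong. They might favour times $n$ at which the functions do not correlate. They might also favour values of $q$ along which $f_1$ is not uniform. Both are excluded because the selection depends on $n$ and $q$ only through the product $qn^{D-1}$. The first point follows from Vinogradov's bound for $\sum_q q^{i\tau}$, which is the source of the exponent $2/3$. The second follows from an oscillatory integral estimate.

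\subsection{Organization of the paper}

Section \ref{sec:pre} states the results that we quote. Section \ref{sec:dil} studies averages along the numbers $qn^{D-1}$. Theorem D is proved in Section \ref{sec:D}, and Theorems A, B and C in Section \ref{sec:final}.

\section{Preliminaries}\label{sec:pre}

\subsection{Notation}

We write $[N]=\{1,\dots,N\}$, $e(t)=e^{2\pi it}$ and $Tf=f\circ T$. The symbol $\E_{n\in S}$ is the average over a finite set $S$, and $q\sim Q$ means $Q<q\le2Q$. For a real function $g$ on $\Z^r$ and a tuple $\bh=(h_1,\dots,h_s)$ of elements of $\Z^r$, put
\[
\Delta_\bh g(y)=\prod_{\omega\in\{0,1\}^s}g(y+\omega\cdot\bh).
\]
For a real function $f$ on $X$ and $\bh\in\Z^s$, put $\Delta_\bh f=\prod_\omega T^{\omega\cdot\bh}f$.

\subsection{Host--Kra factors}

Let the system be ergodic. We use three facts from \cite{HK1}. The factor $\ZZ_s$ is an inverse limit of $s$-step nilsystems. A bounded function $f$ satisfies $\E(f\mid\ZZ_s)=0$ exactly when its Host--Kra seminorm of order $s+1$ vanishes. For real $f$, the averages of $\int\Delta_\bh f\,d\mu$ over rectangles in $\Z^{s+1}$, all of whose sides tend to infinity, converge to the $2^{s+1}$-th power of that seminorm.

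\begin{lem}\label{lem:cube}
Let the system be ergodic, and let $f$ be real and bounded with $\E(f\mid\ZZ_s)=0$. Then $\E_{\bh\in\Pi}|\int\Delta_\bh f\,d\mu|\to0$ as all sides of the rectangle $\Pi\subset\Z^s$ tend to infinity.
\end{lem}

\begin{proof}
By the ergodic theorem,
\[
\Big|\int\Delta_\bh f\,d\mu\Big|^2=\lim_{L\to\infty}\E_{h'\in[L]}\int\Delta_{(\bh,h')}f\,d\mu .
\]
For each $\Pi$ choose $L$ large enough, and apply the facts above to $\Pi\times[L]$.
\end{proof}

\subsection{Maximal inequalities}

Bourgain \cite{B89} proved that for every $p\in\Z[n]$ the maximal operator
$\phi\mapsto\sup_{L\ge1}\E_{n\in[L]}T^{p(n)}|\phi|$
is bounded on $L^2(\mu)$.

\begin{lem}\label{lem:max}
Let $\phi_N\ge0$ be uniformly bounded measurable functions with $\limsup_N\phi_N\le a$ a.e. Then for every $p\in\Z[n]$,
\[
\limsup_{N\to\infty}\ \sup_{L\ge1}\ \E_{n\in[L]}\phi_N(T^{p(n)}x)\le a\qquad\text{a.e.}
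\]
\end{lem}

\begin{proof}
The functions $\sup_{N\ge N_0}(\phi_N-a)_+$ decrease to $0$ a.e., and hence in $L^2$. Their maximal functions decrease with $N_0$ and tend to $0$ in $L^2$. So they tend to $0$ a.e.
\end{proof}

\subsection{Box norms}

The following is \cite[Theorem 1.5]{KKL}, which extends work of Peluse \cite{Pe}. We write it as an inequality. This is possible because the last term in \eqref{eq:KKL} is a multiple of a power of a box norm, and so is nonnegative.

\begin{thm}[Kravitz--Kuca--Leng]\label{thm:KKL}
Given $\ell,D\ge1$ there is a multiple $s=s(\ell,D)$ of $\ell$, and given also $r\ge1$ and $\eta>0$ there is $C=C(\ell,D,r,\eta)\ge1$, such that the following holds.

Let $\bP_0=0,\bP_1,\dots,\bP_\ell\in\Z^r[t]$ have degree at most $D$, coefficients bounded by $V$, and nonconstant pairwise differences. Let $K\ge C$ be an integer. Let $g_0,\dots,g_\ell:\Z^r\to[-1,1]$ be supported in a cube $\Omega$ of side at least $VK^D$. Then
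\begin{equation}\label{eq:KKL}
\Big|\sum_{\by}\E_{t\in[K]}\prod_{i=0}^\ell g_i(\by+\bP_i(t))\Big|
\le\eta|\Omega|+C\,\E_{\bk}\sum_{\by}\Delta_{(k_1\bb_1,\dots,k_s\bb_s)}g_1(\by).
\end{equation}
Here the pairs $(\bb_l,e_l)$, $1\le l\le s$, list the leading coefficients and degrees of the polynomials $\bP_1-\bP_i$, $i\ne1$, each repeated $s/\ell$ times. The variables $k_l$ are independent, and $k_l$ is the difference of two independent uniform integers in $[-K^{e_l},K^{e_l}]$.
\end{thm}

It is important below that $C$ depends on neither $K$ nor $V$.

\subsection{Progressions and zeta sums}

\begin{thm}[OpenAI \cite{O2}]\label{thm:Sz}
For every $k\ge3$ there are $C,c>0$ such that
\[
r_k(B)\le CB\exp(-c(\log B)^c)\qquad\text{for all }B\ge2 .
\]
\end{thm}

For integers $Q\ge2$ and real $\tau$ we have, with absolute constants,
\begin{equation}\label{eq:zeta}
\big|\E_{q\sim Q}\,q^{i\tau}\big|\ll
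\begin{cases}
|\tau|^{-1},&1\le|\tau|\le Q,\\[2pt]
\exp\big(-c(\log Q)^3/(\log|\tau|)^2\big),&|\tau|\ge Q .
\end{cases}
\end{equation}
The first bound is the Kusmin--Landau inequality. The second is Vinogradov's estimate; see \cite[Theorem 2]{Fo}.

We also use van der Corput's lemma in the following form. If a real polynomial $P$ has degree $e\ge1$ and leading coefficient $a$, then
\begin{equation}\label{eq:vdc}
\Big|\int_Je(P(u))\,du\Big|\ll_e|a|^{-1/e}\qquad\text{for every bounded interval }J.
\end{equation}

\section{Averages along the numbers $qn^{D-1}$}\label{sec:dil}

\subsection{The scales}

Fix $D\ge2$, $2/3<\theta<1$ and $0<\ep<1/8$. In this section and the next, $N$ is large and
\[
\Lambda=\exp((\log N)^\theta),\quad M=M_N,\quad H=\lfloor\Lambda^{1/(8D)}\rfloor,\quad B=B_N,\quad R=B^{20}.
\]
Since $(3\theta-2)/2<\theta<1$, every fixed power of $R$ is eventually smaller than $H$. Likewise every fixed power of $H$ is eventually smaller than $N$. Moreover
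\begin{equation}\label{eq:small}
H^{2D}N^{D-2}/M\le H^{-1}.
\end{equation}
The letter $I$ denotes an interval of integers in $(\ep N,N]$ with $N/R\le|I|\le2N/R$. The letter $Q$ denotes an integer in $[H,H^2]$. We write $\tilde I=I+[0,1)$.

Implied constants may depend on all fixed data, including the constants in the hypotheses. They do not depend on $N$, $I$ or $Q$.

A function $\phi$ on $X$ is \emph{slow} if $\|\phi\|_\infty=O(1)$ and $\|T\phi-\phi\|_\infty=O(1/M)$. A function $G:\Z\to[0,1]$ is \emph{slow} if $|G(t+1)-G(t)|=O(1/M)$. We extend such a $G$ to $\R$ by linear interpolation.

\subsection{The weight does not depend on $n$}

\begin{lem}\label{lem:n}
Let $G:\Z\to[0,1]$ be slow, and put $W(n)=\E_{q\sim Q}G(qn^{D-1})$. Then
\[
\E_{n,n'\in I}|W(n)-W(n')|=O(R^{-1/4}).
\]
\end{lem}

\begin{proof}
The formula defines $W$ at real points too. By \eqref{eq:small}, $W$ changes by $O(H^{-1})$ on each unit interval of $\tilde I$. So we may replace the averages over $I$ by integral averages over $\tilde I$.

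Put $y_0=\log(QN^{D-1})$ and $g(y)=\chi(y-y_0)G(e^y)$. Here $\chi$ is a fixed smooth function of compact support, equal to $1$ on a sufficiently large interval. For $\nu\in\tilde I$ we then have
\[
W(\nu)=g^*((D-1)\log\nu),\qquad\text{where } g^*(y)=\E_{q\sim Q}\,g(y+\log q).
\]
Also $\|g\|_\infty+\|g\|_2=O(1)$ and $\|g'\|_2\ll 1+QN^{D-1}/M\ll N$.

Let $\hat g(\tau)=\int g(y)e^{-i\tau y}dy$. Write $g=g_1+g_2$ with $\hat g_1(\tau)=\hat g(\tau)\chi(\tau/R^{3/4})$. Then $g_1$, and hence $g_1^*$, has Lipschitz constant $O(R^{3/4})$.

The Fourier transform of $g_2^*$ is $\hat g_2(\tau)\,\E_{q\sim Q}q^{i\tau}$, and it vanishes for $|\tau|\le R^{3/4}$. For $Q\le|\tau|\le N^2$ we have
\[
(\log Q)^3/(\log|\tau|)^2\gg(\log N)^{3\theta-2}\gg(\log R)^2 .
\]
So \eqref{eq:zeta} gives $|\E_{q\sim Q}q^{i\tau}|\ll R^{-3/4}$ for $R^{3/4}\le|\tau|\le N^2$. The range $|\tau|>N^2$ contributes $O(\|g'\|_2/N^2)$ to the $L^2$ norm. By Plancherel's theorem, $\|g_2^*\|_2=O(R^{-3/4})$.

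As $\nu$ runs over $\tilde I$, the point $(D-1)\log\nu$ runs over an interval of length $\asymp1/R$, with a Jacobian that is constant up to a bounded factor. On that interval $g_1^*$ varies by $O(R^{-1/4})$. The mean of $|g_2^*|$ on it is $O(R^{1/2}\|g_2^*\|_2)=O(R^{-1/4})$.
\end{proof}

\subsection{The weight does not detect oscillation in $q$}

\begin{lem}\label{lem:q}
Let $p\in\Z[n]$ have degree $e$ with $1\le e\le D$. Let $G:X\times\Z\to[0,1]$ be measurable, with $G(x,\cdot)$ slow uniformly in $x$. Let $v_q$, $q\sim Q$, be uniformly slow functions on $X$ such that
\begin{equation}\label{eq:partial}
\Big\|\sum_{Q<q\le Q'}v_q\Big\|_2=O(1)\qquad\text{for all }Q'\le 2Q.
\end{equation}
Then
\begin{equation}\label{eq:J}
\E_{n\in I}\,\E_{q\sim Q}\int G(x,qn^{D-1})\,v_q(T^{p(n)}x)\,d\mu(x)=O(R^{-1}).
\end{equation}
\end{lem}

\begin{proof}
We use the spectral resolution of $T$ on $L^2(\mu)$, with frequencies $\xi\in[-1/2,1/2)$. For real $y$, let $T^y$ be the unitary operator with multiplier $e(\xi y)$.

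Since $\|Tv_q-v_q\|_2=O(1/M)$, the part of $v_q$ with $|\xi|>H/M$ has norm $O(1/H)$. We discard it. We split the rest into $v_q^{(1)}+v_q^{(2)}+v_q^{(3)}$, according to the ranges
\[
|\xi|\le H^{1/2}N^{-e},\qquad H^{1/2}N^{-e}<|\xi|\le H^{-1/2}N^{1-e},\qquad|\xi|>H^{-1/2}N^{1-e}.
\]
Some parts may be zero. Each has $L^2$ norm $O(1)$ and satisfies \eqref{eq:partial}. It is enough to show that each contributes $O(RH^{-c})$ to \eqref{eq:J}, for some $c>0$.

\smallskip
\emph{The third part.} If $e=1$ this part is zero, because $H/M<H^{-1/2}$. Suppose $e\ge2$.

Replace $n$ by $n+j$ and average over $j\in[H]$. This shifts $I$, at a cost of $O(HR/N)$. It changes $G(x,qn^{D-1})$ by $O(QHN^{D-2}/M)=O(H^{-1})$. Up to these errors, the contribution is at most
\[
\E_{q\sim Q}\E_{n\in I}\big\|\E_{j\in[H]}T^{p(n+j)}v_q^{(3)}\big\|_2
\ll\sup_\xi\Big(\E_{n\in I}\big|\E_{j\in[H]}e(\xi p(n+j))\big|^2\Big)^{1/2},
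\]
where $H^{-1/2}N^{1-e}<|\xi|\le H/M$. For such $\xi$, Taylor's formula and \eqref{eq:small} give
\[
\xi p(n+j)=\xi p(n)+j\,\xi p'(n)+O(H^{-1}).
\]
The average over $j$ is therefore $O(H^{-1/4})$, unless $\xi p'(n)$ is within $H^{-3/4}$ of an integer.

On $I$ the sequence $\xi p'(n)$ is monotone. Its increments have size $\asymp|\xi|N^{e-2}\le H^{-1}$, and its total variation is $V\gg H^{-1/2}/R$. So the proportion of exceptional $n\in I$ is
\[
O\big(H^{-3/4}(1+1/V)\big)=O(RH^{-1/4}).
\]
The third part thus contributes $O(RH^{-1/8})$.

\smallskip
\emph{Passing to an integral.} Let $a\in\{1,2\}$ and $\nu\in\tilde I$. Then
\[
\big\|T^{p(\nu)}v_q^{(a)}-T^{p(\lfloor\nu\rfloor)}v_q^{(a)}\big\|_2=O(H^{-1/2}).
\]
The weight $G$ changes by $O(H^{-1})$ between $\lfloor\nu\rfloor$ and $\nu$. So we may replace the average over $n\in I$ by the integral average over $\nu\in\tilde I$.

Put $\kappa_q=(q/Q)^{1/(D-1)}\in[1,2]$ and substitute $\nu=u/\kappa_q$. The weight becomes $G(x,Qu^{D-1})$, which does not depend on $q$. By the Cauchy--Schwarz inequality, the contribution of the $a$-th part is
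\begin{equation}\label{eq:U}
\ll R\Big(\frac1N\int_0^{3N}\big\|\E_{q\sim Q}\,U_q(u)v_q^{(a)}\big\|_2^2\,du\Big)^{1/2},
\qquad U_q(u)=\kappa_q^{-1}1_{\tilde I}(u/\kappa_q)\,T^{p(u/\kappa_q)} .
\end{equation}

\smallskip
\emph{The second part.} Expand the square in \eqref{eq:U}. The term indexed by $(q,q')$ is bounded by a constant times
\[
\sup_{|\xi|>H^{1/2}N^{-e}}\ \frac1N\Big|\int_{\kappa_q\tilde I\cap\kappa_{q'}\tilde I}e\big(\xi p(u/\kappa_q)-\xi p(u/\kappa_{q'})\big)\,du\Big| .
\]
The coefficient of $u^e$ in the phase has size $\asymp|\xi||q-q'|/Q$. If $|q-q'|\ge QH^{-1/4}$, then \eqref{eq:vdc} bounds the term by $O(H^{-1/(4e)})$. The remaining pairs have proportion $O(H^{-1/4})$. Hence \eqref{eq:U} is $O(RH^{-1/(8D)})$.

\smallskip
\emph{The first part.} Fix $u$. As $q$ runs from $Q$ to $2Q$, the quantity $p(u/\kappa_q)$ has total variation $O(N^e)$. The scalar factor of $U_q(u)$ has total variation $O(1)$. So on the spectral subspace $|\xi|\le H^{1/2}N^{-e}$, the sequence $U_q(u)$ has total variation $O(H^{1/2})$ in operator norm. Summation by parts and \eqref{eq:partial} give
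\[
\big\|\E_{q\sim Q}\,U_q(u)v_q^{(1)}\big\|_2\ll H^{1/2}/Q\le H^{-1/2}.
\]
Hence \eqref{eq:U} is $O(RH^{-1/2})$.
\end{proof}

\subsection{Counting progressions}

The next lemma is the averaging argument of Varnavides \cite{V}.

\begin{lem}\label{lem:count}
Let $k=2J+1\ge3$. Let $\psi:X\to[0,1]$ be equal to $1$ on a set $E$ with $\mu(E)\ge2r_k(B)/B$, and put $G(x,t)=\prod_{|j|\le J}\psi(T^{jt}x)$ for $t\in\Z$. For every $I$ there is an integer $Q\in[H,H^2]$ such that
\[
\E_{n\in I}\,\E_{q\sim Q}\int G(x,qn^{D-1})\,d\mu(x)\ge\frac1{4B^4}=\frac14R^{-1/5}.
\]
\end{lem}

\begin{proof}
Fix $t\in\Z$. The set $\{b\in[B]:T^{bt}x\in E\}$ has mean size $B\mu(E)$. So it has more than $r_k(B)$ elements for a set of $x$ of measure at least $\mu(E)-r_k(B)/B\ge1/B$. For these $x$ it contains a $k$-term progression, whose centre and difference lie in $[B]$. Since $T$ preserves $\mu$, it follows that
\[
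\sum_{b\in[B]}\int G(x,bt)\,d\mu(x)\ge B^{-2}.
\]
Take $t=q'n^{D-1}$, average over $n\in I$ and sum over $q'\sim H$. An integer has at most $B$ representations as $bq'$. Hence
\[
\sum_{H<q\le2BH}\E_{n\in I}\int G(x,qn^{D-1})\,d\mu(x)\ge HB^{-3}.
\]
The intervals $(2^aH,2^{a+1}H]$ with $1\le 2^a<2B$ cover this range and contain at most $4BH$ integers in all. One of them gives the required $Q$.
\end{proof}

\section{Proof of Theorem D}\label{sec:D}

We keep the scales of Section \ref{sec:dil}. In the notation of Theorem \ref{thm:KKL}, put
\[
s_1=s(d,D),\qquad s=s(2^{s_1}-1,D).
\]
We prove Theorem D with this $s$.

Let $p_0=0$, and let $f_0$ be the sign of $A_N$. For $n\in\Z$ put
\[
F_n=\prod_{i=0}^dT^{p_i(n)}f_i,\qquad\Phi_n=\E_{m\in[M]}T^mF_n .
\]
The functions $\Phi_n$ are slow and bounded by $1$, and
\begin{equation}\label{eq:Phi}
\E_{n\in[N]}\Phi_n(x)=\E_{m\in[M]}|A_N(T^mx)| .
\end{equation}

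\subsection{An inequality along a progression}

Call a polynomial map $\bh:\Z\to\Z^{s_1}$ of degree at most $D$, with integer coefficients, \emph{nondegenerate} if the $2^{s_1}$ polynomials $\omega\cdot\bh$, $\omega\in\{0,1\}^{s_1}$, have nonconstant pairwise differences. For any polynomial map $\bh:\Z\to\Z^{s_1}$ define the slow functions
\[
v_{\bh,q}=\E_{m\in[M]}T^m\Delta_{\bh(q)}f_1 .
\]

\begin{lem}\label{lem:local}
There are integers $K,L\ge1$, a constant $C_1\ge1$, a finite set $\mathcal H$ of nondegenerate maps, and weights $w(\bh)\ge0$ with $\sum_{\bh\in\mathcal H}w(\bh)\le1$, all depending only on $\ep$, $D$ and $p_1,\dots,p_d$, with the following property. For all $x\in X$, $n\in[N]$ and $q\in[2H^2]$,
\begin{multline}\label{eq:local}
\E_{|j|\le L}\,\E_{t\in[K]}\,\Phi_{n+qt}(T^{jqn^{D-1}}x)\\
\le2\ep+C_1\sum_{\bh\in\mathcal H}w(\bh)\,\E_{|j|\le2L}\,v_{\bh,q}(T^{p_1(n)+jqn^{D-1}}x)+O(H^{-1}).
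\end{multline}
\end{lem}

\begin{proof}
Index the coordinates of $\Z^r$ by the pairs $(a,b)$ with $a\ge1$, $b\ge0$ and $a+b\le D$. Define a homomorphism $\pi:\Z^r\to\Z$ by
\[
\pi(\by)=\sum_{a,b}y_{a,b}\,q^an^b .
\]
Write $p_i(n)=\sum_ec_{i,e}n^e$. Let $\bP_i(t)$ be the vector with coordinates $\binom{a+b}ac_{i,a+b}\,t^a$. It does not depend on $n$ or $q$, and
\[
p_i(n+qt)=p_i(n)+\pi(\bP_i(t)).
\]
Let $i\ne1$, and let $e\ge1$ be the degree of $p_1-p_i$. Then $\bP_1-\bP_i$ has degree $e$, and its leading coefficient is a nonzero multiple of the basis vector with index $(e,0)$.

We call $(1,D-1)$ the \emph{long} coordinate. Since $D\ge2$, it is none of the coordinates $(e,0)$. Every other coordinate has $b\le D-2$. So by \eqref{eq:small},
\begin{equation}\label{eq:long}
\pi(\by)=y_{1,D-1}\,qn^{D-1}+O(M/H)\qquad\text{for bounded }\by .
\end{equation}

Let $C$ be the constant of Theorem \ref{thm:KKL} for $\ell=d$ and $\eta=2^{-r}\ep$, and put $C_1=2^rC$. Let $K\ge C$ be an integer, to be fixed below. Let $V$ be an integer bounding the coefficients of the $\bP_i$, and put
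\[
L=DVK^D,\qquad\Omega_0=[-L,L]^r,\qquad\Omega=[-2L,2L]^r .
\]
Then $\Omega_0+\bP_i(t)\subset\Omega$ for $t\in[K]$, and $|\Omega|\le2^r|\Omega_0|$. Apply Theorem \ref{thm:KKL} to
\[
g_0(\by)=1_{\Omega_0}(\by)f_0(T^{\pi(\by)}x),\qquad g_i(\by)=1_\Omega(\by)f_i(T^{p_i(n)+\pi(\by)}x)\quad(1\le i\le d).
\]
In that theorem $\pi(\bb_l)=c_lq^{e_l}$ for certain nonzero integers $c_l$. Put $\bh_\bk(q)=(c_lk_lq^{e_l})_{l\le s_1}$. We obtain
\[
\E_{\by\in\Omega_0}\E_{t\in[K]}F_{n+qt}(T^{\pi(\by)}x)
\le\ep+\frac{C_1}{|\Omega|}\,\E_\bk\sum_{\by\in\Omega_\bk}(\Delta_{\bh_\bk(q)}f_1)(T^{p_1(n)+\pi(\by)}x).
\]
Here $\Omega_\bk$ is the set of $\by$ such that $\by+\sum_l\omega_lk_l\bb_l\in\Omega$ for all $\omega\in\{0,1\}^{s_1}$. The vectors $\bb_l$ vanish in the long coordinate. So $\Omega_\bk$ is the product of $[-2L,2L]$ in that coordinate with a set in the other coordinates.

Replace $x$ by $T^mx$ and average over $m\in[M]$. The resulting functions are slow, so \eqref{eq:long} allows us to keep only the long coordinate of $\by$. The left side becomes the left side of \eqref{eq:local}, up to $O(H^{-1})$. The right side becomes
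\[
\ep+C_1\,\E_\bk\frac{|\Omega_\bk|}{|\Omega|}\,\E_{|j|\le2L}\,v_{\bh_\bk,q}(T^{p_1(n)+jqn^{D-1}}x)+O(H^{-1}).
\]
If $\bh_\bk$ is degenerate, then $\sum_{l\in S}\pm c_lk_l=0$ for some nonempty $S$ and some signs. This has probability at most $3^{s_1}/K$. As $C_1$ does not depend on $K$, we can fix $K$ so that the degenerate terms contribute at most $\ep$. The remaining $\bk$ give $\mathcal H$ and $w$.
\end{proof}

\subsection{The sets $X_N$}

Put $\delta=\ep/C_1$. For an integer $K'\ge1$ define
\[
\beta_N(x)=\max_{\bh\in\mathcal H}\ \max_{0\le q\le2H^2}\big|\E_{t\in[K']}\,v_{\bh,q+t}(x)\big| .
\]
This function is slow and takes values in $[0,1]$. It involves $f_1$ and none of the other $f_i$.

\begin{lem}\label{lem:beta}
There is $K'$ such that $\limsup_N\beta_N\le\ep\delta/4$ almost everywhere.
\end{lem}

\begin{proof}
Fix $\bh\in\mathcal H$ and $0\le q\le 2H^2$. We apply Theorem \ref{thm:KKL} with $r=1$ and $\eta=\ep\delta/40$ to the polynomials $t\mapsto\omega\cdot\bh(q+t)$, taking $\omega=0$ as the index $0$. Their coefficients are $O(H^{2D})$. The degrees and leading coefficients of their differences do not depend on $q$.

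Let $\Omega=[-2M,2M]$. Take $g_0(m)=1_{[M]}(m)f_1(T^mx)$, and let every other function be $1_\Omega(m)f_1(T^mx)$. For fixed $K'\ge C$ and large $N$ the hypotheses hold, and we get
\[
\big|\E_{t\in[K']}v_{\bh,q+t}(x)\big|\le5\eta+5C\,\big|\E_{|m|\le2M}\,b_\bh(T^mx)\big|+O(1/M).
\]
Here $C$ does not depend on $K'$, and
\[
b_\bh=\E_\bk\,\Delta_{(k_1\bb_1,\dots,k_s\bb_s)}f_1,
\]
with $\bk$ and the nonzero integers $\bb_l$ as in Theorem \ref{thm:KKL}. The function $b_\bh$ depends on $\bh$ and $K'$, but not on $q$ or $N$.

The law of $(k_1\bb_1,\dots,k_s\bb_s)$ is at most a constant times the uniform measure on the rectangle $\prod_l[-2|\bb_l|K'^{e_l},2|\bb_l|K'^{e_l}]$. The constant does not depend on $K'$. By Lemma \ref{lem:cube}, $\int b_\bh\,d\mu\to0$ as $K'\to\infty$. Fix $K'$ so that $5C|\int b_\bh\,d\mu|\le\ep\delta/8$ for all $\bh\in\mathcal H$. Birkhoff's theorem completes the proof.
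\end{proof}

With this $K'$, put $k=4L+1$ and
\[
X_N=\big\{x:\ \E_{n\in[N]}\,\beta_N(T^{p_1(n)}x)\le\ep\delta/2\big\}.
\]
Lemmas \ref{lem:beta} and \ref{lem:max} give assertion (1) of Theorem D.

\subsection{The exceptional set}

We now prove assertion (2). Let $E_N$ be the set in its statement, and suppose that
\[
\mu(E_N)>\frac4\ep\cdot\frac{r_k(B)}B .
\]
We show that this is impossible for large $N$. All estimates are uniform in $f_2,\dots,f_d$.

\smallskip
\emph{Step 1: a short interval of times.}
Partition the integers of $(\ep N,N]$ into intervals $I$ with $N/R\le|I|\le2N/R$. Define the slow functions
\[
\Phi_I=\E_{n\in I}\Phi_n,\qquad\beta_I=\E_{n\in I}T^{p_1(n)}\beta_N,
\]
and let $E_I=\{\Phi_I\ge6\ep,\ \beta_I\le\delta\}$.

Let $x\in E_N$. Since $x\in X_N$, the intervals with $\beta_I(x)>\delta$ have total length at most $\ep N/2$. By \eqref{eq:Phi},
\[
8\ep\le\ep+\frac\ep2+6\ep+\frac1N\sum_I|I|\,1_{E_I}(x).
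\]
Integrating over $E_N$, we find an interval $I$ with
\[
\mu(E_I)\ge\frac\ep2\,\mu(E_N)\ge2r_k(B)/B .
\]
We fix this $I$.

\smallskip
\emph{Step 2: the weight.}
Compose $(\Phi_I,\beta_I)$ with a fixed Lipschitz cutoff. This gives a slow function $\psi:X\to[0,1]$ that equals $1$ on $E_I$ and satisfies
\begin{equation}\label{eq:supp}
\psi(x)>0\quad\Longrightarrow\quad\Phi_I(x)\ge5\ep\ \text{ and }\ \beta_I(x)\le2\delta .
\end{equation}
For $|j|\le2L$ and $t\in\Z$ put
\[
G(x,t)=\prod_{|i|\le2L}\psi(T^{it}x),\qquad G_j(x,t)=G(T^{-jt}x,t).
\]
Each $G_j(x,\cdot)$ is slow, uniformly in $x$, and $G_j(x,t)\le\psi(x)$. By Lemma \ref{lem:count} there is $Q$ with
\begin{equation}\label{eq:rho}
\rho:=\E_{n\in I}\E_{q\sim Q}\int G(x,qn^{D-1})\,d\mu(x)\ge\tfrac14R^{-1/5}.
\end{equation}

Put $\overline G_j(x)=\E_{n\in I}\E_{q\sim Q}G_j(x,qn^{D-1})$. This function is nonnegative, has integral $\rho$, and vanishes where $\psi$ does. Apply Lemma \ref{lem:n} for each $x$. For any measurable functions $\phi_n$ bounded by $1$, it gives
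\begin{equation}\label{eq:indep}
\E_{n\in I}\E_{q\sim Q}\int G_j(x,qn^{D-1})\,\phi_n(x)\,d\mu
=\int\overline G_j\cdot\E_{n\in I}\phi_n\,d\mu+O(R^{-1/4}).
\end{equation}

We multiply \eqref{eq:local} by $G(x,qn^{D-1})$, integrate in $x$, and average over $n\in I$ and $q\sim Q$. Let $S$ be the resulting left side.

\smallskip
\emph{Step 3: a lower bound for $S$.}
Fix $|j|\le L$ and $t\in[K]$. Since $T$ preserves $\mu$, the corresponding term of $S$ is
\[
\E_{n\in I}\E_{q\sim Q}\int G_j(x,qn^{D-1})\,\Phi_{n+qt}(x)\,d\mu .
\]
Replace $n$ by $n-qt$. This shifts $I$, at a cost of $O(QR/N)$. It changes $G_j$ by $O(Q^2N^{D-2}/M)=O(H^{-1})$. So we may replace $\Phi_{n+qt}$ by $\Phi_n$, with an error $O(R^{-1})$. By \eqref{eq:indep}, the term equals $\int\overline G_j\Phi_I\,d\mu+O(R^{-1/4})$. Now \eqref{eq:supp} gives
\begin{equation}\label{eq:lower}
S\ge5\ep\rho-O(R^{-1/4}).
\end{equation}

\smallskip
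\emph{Step 4: an upper bound for $S$.}
Fix $|j|\le2L$ and $\bh\in\mathcal H$. The corresponding term on the right is
\[
S_{j,\bh}=\E_{n\in I}\E_{q\sim Q}\int G_j(x,qn^{D-1})\,v_{\bh,q}(T^{p_1(n)}x)\,d\mu .
\]
Cut $(Q,2Q]$ into consecutive blocks of length $K'$ and at most one shorter block. Let $\tilde v_q$ be the average of $v_{\bh,\cdot}$ over the block containing $q$ if that block is full, and $0$ otherwise.

The functions $v_{\bh,q}-\tilde v_q$ are slow. They sum to zero over each full block, so they satisfy \eqref{eq:partial}. By Lemma \ref{lem:q} they contribute $O(R^{-1})$ to $S_{j,\bh}$.

On the other hand $|\tilde v_q|\le\beta_N$. So \eqref{eq:indep} and \eqref{eq:supp} give
\[
S_{j,\bh}\le\int\overline G_j\,\beta_I\,d\mu+O(R^{-1/4})\le2\delta\rho+O(R^{-1/4}).
\]
As $C_1\delta=\ep$, the inequality \eqref{eq:local} yields
\begin{equation}\label{eq:upper}
S\le4\ep\rho+O(R^{-1/4}).
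\end{equation}

By \eqref{eq:lower} and \eqref{eq:upper}, $\rho=O(R^{-1/4})$. This contradicts \eqref{eq:rho} for large $N$, and Theorem D is proved. \qed

\section{Proof of Theorems A, B and C}\label{sec:final}

\subsection{Proof of Theorem A}

We first make some reductions. Decreasing $\theta$ strengthens the statement, so we may take $\theta<1$. By multilinearity we may assume that the $f_i$ take values in $[-1,1]$. Constant terms of the $p_i$ can be absorbed in the functions, and functions with the same polynomial can be multiplied together. A function whose polynomial is zero is a common bounded factor of $A_N$ and $A$. So we may assume that the $p_i$ are as in Theorem D.

A subsequence of $A_N$ converges to $A$ almost everywhere. Hence $A$ is also the norm limit on almost every ergodic component, and we may assume that the system is ergodic.

Let $s$ be given by Theorem D. Split each $f_i$ into $\E(f_i\mid\ZZ_s)$ and a remainder, and expand the product. After rescaling and relabelling, two cases remain.

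\smallskip
\emph{Case 1: every $f_i$ is $\ZZ_s$-measurable.}
Approximate the $f_i$ in $L^2$ by continuous functions, bounded by $1$, on a common nilsystem factor. For these functions the averages converge at every point of the nilsystem, by Leibman's theorem \cite{L1}. Changing one $f_i$ by a function $\phi$ changes $A_N$ by at most $\E_{n\in[N]}T^{p_i(n)}|\phi|$. Bourgain's maximal inequality therefore gives $A_N\to A$ almost everywhere. Now apply Lemma \ref{lem:max} to $\phi_N=|A_N-A|$, with $p(n)=n$.

\smallskip
\emph{Case 2: $\E(f_1\mid\ZZ_s)=0$.}
Fix a rational $\lambda>1$. Put
\[
N_j=\lfloor\lambda^j\rfloor,\qquad\Psi_j=\E_{m\in[M_{N_j}]}T^m|A_{N_j}| .
\]
For each $k$, Theorem \ref{thm:Sz} gives
\[
r_k(B_{N_j})/B_{N_j}\ll\exp(-c\,j^{c})
\]
for some $c>0$. This is summable in $j$. By Theorem D and the Borel--Cantelli lemma, $\limsup_j\Psi_j\le8\ep$ almost everywhere, for every $0<\ep<1/8$. Thus $\Psi_j\to0$ almost everywhere. Integrating, we also see that $A=0$.

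Let $N_j\le N<N_{j+1}$ and $M\ge M_N$, so that $M\ge M_{N_j}$. We have $|A_N-A_{N_j}|\le2(N-N_j)/N$, and
\[
\sum_{m=1}^M|A_{N_j}(T^mx)|\le\sum_{|m|\le M}\Psi_j(T^mx).
\]
Apply Lemma \ref{lem:max} to the functions $\Psi_j$, with $p(n)=n$ and with $p(n)=-n$. We obtain
\[
\limsup_{N\to\infty}\ \sup_{M\ge M_N}\E_{m\in[M]}|A_N(T^mx)|\le2(\lambda-1)\qquad\text{a.e.}
\]
Letting $\lambda$ decrease to $1$ completes the proof. \qed

\subsection{Proof of Theorem B}

Take $D=2$ and $\theta=3/4$, so that $M_N\le N$ for large $N$. The average \eqref{eq:square} equals $\E_{m\in[N]}A_N(T^mx)$. By Theorem A it differs from $\E_{m\in[N]}A(T^mx)$ by $o(1)$, for almost every $x$. By Birkhoff's theorem the latter converges almost everywhere to the conditional expectation of $A$ on the invariant sets. \qed

\subsection{Proof of Theorem C}

We may assume that $f$ and the letters of $Y$ are bounded by $1$. Fix $k\ge1$, and let $\mathcal W_k$ be the set of words of length $k$ that occur in $Y$. On the closed unit polydisc in $\C^k$ define the continuous function
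\[
\phi(z_1,\dots,z_k)=\max_{w\in\mathcal W_k}\big|\E_{l\in[k]}w_lz_l\big| .
\]
Shifting $n$ by $l\in[k]$ and averaging, we get for every $x$
\begin{equation}\label{eq:blocks}
\sup_{y\in Y}\big|\E_{n\in[N]}y_nf(T^{p(n)}x)\big|
\le\E_{n\in[N]}\phi\big(f(T^{p(n+1)}x),\dots,f(T^{p(n+k)}x)\big)+\frac{2k}N .
\end{equation}

The polynomials $p(n+1),\dots,p(n+k)$ and their pairwise differences are nonconstant. Since $T$ is weakly mixing, the norm limit of any multiple average along them is the product of the integrals \cite{Be}. Approximate $\phi$ uniformly by polynomials in the $z_l$ and $\bar z_l$, and apply Theorem A to each monomial. It follows that for almost every $x$, the right side of \eqref{eq:blocks}, averaged over the points $T^mx$ with $m\in[M_N]$, converges to
\[
\int_{X^k}\phi(f(x_1),\dots,f(x_k))\,d\mu^{\otimes k}.
\]
The variables $f(x_l)$ are independent, bounded and of mean zero. By Hoeffding's inequality and a union bound, the integral is $O\big(\sqrt{\log(2|\mathcal W_k|)/k}\,\big)$. This tends to $0$ as $k\to\infty$, because $Y$ has zero entropy. \qed

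\end{document}
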